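# Rational points on Hilbert schemes of K3 surfaces: the ground field, the Hilbert property, and $n=2$

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Let $S$ be a K3 surface over a number field $K$. Put $N=\mathrm{NS}(S_{\bar K})$ and $\rho=\operatorname{rank}N$. The Hilbert scheme $S^{[n]}$ is birational to the $n$-th symmetric power of $S$. For $n\ge2$ its geometric Néron–Severi lattice is $N\oplus\langle 2-2n\rangle$. A variety is *potentially dense* if its rational points are Zariski dense over some finite extension.

**Known results.** Hassett and Tschinkel [HT] proved that for every $S$ there are an integer $n$ and a finite extension $L/K$ such that $S^{[n]}(L)$ is Zariski dense. They also asked for the smallest such $n$. The strongest related results I know are the following.

- If $S$ is elliptic or has infinite automorphism group, then $S$ itself is potentially dense (Bogomolov–Tschinkel [BT]).
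- If $N\oplus\langle2-2n\rangle$ is isotropic, then $S^{[n]}$ is birational to a Lagrangian fibration (Bayer–Macrì [BM, Thm. 1.5]). Gong [Go] proved potential density for all hyperkähler varieties of known deformation type with such a fibration. The question of the Hilbert property for these varieties is also recorded in [Go].
- Amerik [Am1] treated $S^{[2]}$ for certain surfaces with two quartic embeddings. Amerik–Lozhkin [AL] treated $S^{[3]}$ for one lattice of rank two. Amerik–Voisin [AV] treated varieties of lines on sufficiently general cubic fourfolds.

These results allow a field extension, and they give only Zariski density. The values of $n$ they provide are unbounded, even for $\rho=2$. We improve all three points.

A subset of $X(K)$ is *thin* if it lies in the union of a proper closed subset and finitely many sets $\pi_i(Y_i(K))$. Here each $Y_i$ is irreducible and $\pi_i:Y_i\to X$ is dominant and generically finite of degree at least $2$. The variety $X$ has the *Hilbert property* if $X(K)$ is not thin. This is a birational invariant. The *index* of $S$ is the gcd of the degrees of its closed points. It divides $n$ whenever $S^{[n]}(K)\neq\emptyset$.

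**Theorem 1.** *Let $S$ be any K3 surface over a number field $K$.*

*(a) $S^{[n]}(K)$ is Zariski dense for every sufficiently large $n$ divisible by the index of $S$.*

*(b) Let $H$ be an ample line bundle on $S$ with $H^2=2d$. Let $n=k^2d+1$ with $k$ sufficiently large. If the index of $S$ divides $n$, then $S^{[n]}$ has the Hilbert property over $K$.*

Thus the theorem of Hassett and Tschinkel always holds with $L=K$. Over any number field where $S$ has a point, "Zariski dense" can be strengthened to "not thin".

**Theorem 2.** *Let $S$ be any K3 surface over a number field $K$ with $\rho\ge2$. There is a finite extension $L/K$ such that $S^{[n]}(L)$ is Zariski dense for $n=2$ and for all $n\ge4$. The same holds for $n=3$, except possibly for finitely many lattices $N$.*

For comparison, fix $B$ and take $N=\langle2p\rangle\oplus\langle-2\rangle$, where $p\equiv-1 \pmod{8\cdot B!}$ is prime. Such a surface is not elliptic and has finite automorphism group. The numbers $-1,\dots,-B$ are non-residues modulo $p$, so no $S^{[n]}$ with $n\le B+1$ is birational to a Lagrangian fibration.

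**Theorem 3.** *If $N$ contains a class of square $2(m^2+m+1)$ for some integer $m$, then $S^{[2]}$ is potentially dense.*

This covers every K3 surface of degree $6,14,26,42,\dots$, including those with $\rho=1$. For $\rho=1$ and degree $2d$ with $d$ squarefree, the first Lagrangian fibration occurs at $n=d+1$.

We do not settle the case $n=1$, and we obtain no uniform $n$ for all surfaces with $\rho=1$.

We often use the following fact. The product $S^{[a]}\times S^{[b]}$ dominates $S^{[a+b]}$, so
$$\{n: S^{[n]}(L)\text{ is Zariski dense}\}\ \text{ is closed under addition.}\tag{1}$$

Sections 2–4 prove Theorem 1. Sections 5–6 are independent of them and prove Theorems 2 and 3.

## 2. Curves through prescribed points

Fix an ample $H$ with $H^2=2d$. By Saint-Donat's theorem, $kH$ is very ample for $k\ge3$. Put $n=k^2d+1$ and $B=|kH|\cong\mathbb P^n$. Let $B^\circ\subset B$ parametrize the smooth curves $C$. These have genus $n$ and $\omega_C=\mathcal O_C(kH)$.

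Let $J\to B^\circ$ be the relative Picard scheme of degree $n$. As in [HT, §6], $J$ is birational over $K$ to $S^{[n]}$. Indeed, $n$ general points lie on a unique $C$, and $\mathrm{Sym}^nC\to\mathrm{Pic}^nC$ is birational.

For a finite reduced subscheme $D$ of degree $a\geq 1$, let $P_D\subset B$ be the linear system of curves containing $D$. Suppose $k\ge3a+3$, and write $kH=a(3H)+(k-3a)H$. This decomposition gives two facts.

- Any $a+1$ distinct geometric points impose independent conditions on $B$.
- Let $S'$ be the blow-up of $D$, with exceptional divisor $E$. Then $kH-E$ is very ample on $S'$, because $\mathcal I_D(3aH)$ is globally generated and $(k-3a)H$ is very ample.

The product of the primes up to $x$ grows exponentially in $x$. Hence, for each constant $c$ and all large $k$,
$$\text{there is a prime }p\nmid 2n-2\ \text{ with }\ c\le p\le (k-3)/6.\tag{2}$$

For a finite extension $F/K$, write $R$ for Weil restriction from $F$ to $K$. Call a subset of $V(F)=R(V)(K)$ *$K$-dense* if it is Zariski dense in $R(V)$.

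**Lemma 2.1.** *Let $D\subset S_F$ be reduced of degree $a\ge1$, and let $k\ge3a+3$. For all $C$ outside a thin subset of $R(P_D)(K)$, the curve $C$ is smooth and*
$$\xi_C=\mathcal O_C((2n-2)D)\otimes\omega_C^{-a}$$
*generates a $K$-dense subgroup of $\mathrm{Jac}(C)(F)$.*

The variety $R(P_D)$ is $K$-rational. So by Hilbert's irreducibility theorem these curves are $K$-dense in $P_D$.

*Proof.* Embed $F$ in $\mathbb C$ and take a Lefschetz pencil in $P_D=|kH-E|$ on $S'$. Since $b_1(S')=0$, the vanishing cycles span $H^1$ of a smooth member. They are conjugate up to sign, so all are nonzero. Therefore every member of the pencil is irreducible. Moreover, the $\ell$-adic monodromy group is open in the symplectic group [De, 5.4 and 5.10].

We claim that $\xi$ is not torsion on the generic member. Blow up the base points of the pencil. If $\xi$ were torsion, a nonzero multiple of the pullback of $(2n-2)E-akH$ would be equivalent to a vertical divisor, hence to $c$ times a fibre. Intersecting with the exceptional curve over a base point gives $c=0$. Intersecting with $H$ then gives a contradiction.

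By Néron's specialization theorem [Se, §11.1], applied over $R(P_D)$, the point $\xi_C$ has infinite order outside a thin set.

Geometrically, the restricted family of Jacobians is the product of its conjugates under the $K$-embeddings $\tau:F\to\bar K$, over the product of their bases. So its $\ell$-adic monodromy group contains an open subgroup of $\prod_\tau\mathrm{Sp}(V_\tau)$, where $V_\tau$ is the rational Tate module of the $\tau$-th factor. By Serre's specialization theorem [Se, §10.6], outside a thin set the Galois image at $C$ equals the full arithmetic monodromy group.

For such $C$, every subspace of $\bigoplus V_\tau$ stable under an open subgroup of the Galois group is a sum of some of the $V_\tau$. So every abelian subvariety of $\prod_\tau\mathrm{Jac}(C)^\tau$ is a product of some of the factors. Every coordinate $\xi_C^\tau$ has infinite order. Hence $\mathbb Z\xi_C$ is Zariski dense in the product. ∎

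## 3. Proof of Theorem 1(a)

Let $F$ be the residue field of a closed point of $S$, and put $r=[F:K]$. Apply Lemma 2.1 to an $F$-point $x$. We obtain a smooth ample curve $C_0\subset S_F$ through $x$ such that $\mathrm{Jac}(C_0)(F)$ is $K$-dense.

Let $g_0$ be the genus of $C_0$. Since $C_0$ has an $F$-point, for $a\ge2g_0$ the variety $\mathrm{Sym}^aC_0$ is a Zariski locally trivial projective bundle over $\mathrm{Jac}(C_0)$. Its $F$-points are therefore $K$-dense.

Let $k$ be large and $n=k^2d+1$. By (2), choose a prime $a\ge2g_0$ with $a\nmid2n-2$ and $k\ge3a+3$. Consider
$$I_0=\{(D,C): D\in\mathrm{Sym}^aC_0\text{ reduced},\ C\in P_D\}.$$
This is a projective bundle over an open subset of $\mathrm{Sym}^aC_0$. It dominates $B$, because a general $C$ meets $C_0$ in $kH\cdot C_0\ge a$ distinct points.

The pairs $(D,C)\in I_0(F)$ satisfying the conclusion of Lemma 2.1 are $K$-dense in $I_0$. So the curves $C$ that occur are $K$-dense in $B$.

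Each such $C$ has line bundles of the coprime degrees $a$ and $2n-2$, hence one of degree $n$. Translating it by $\mathbb Z\xi_C$ shows that $\mathrm{Pic}^n(C)(F)$ is $K$-dense. Therefore $J(F)$ is $K$-dense, and so is $S^{[n]}(F)$.

Summing conjugate cycles gives a dominant $K$-rational map $R(S_F^{[n]})\dashrightarrow S^{[rn]}$. So the semigroup (1) for $L=K$ contains $r(k^2d+1)$ for all large $k$. These numbers have gcd $r$, since a prime dividing $k$ does not divide $k^2d+1$.

Letting the closed point vary shows that the gcd of the semigroup is the index of $S$. A semigroup of positive integers contains all large multiples of its gcd. ∎

## 4. Proof of Theorem 1(b)

We treat separately the covers that ramify along the fibres of $J$ and those that do not. This follows Corvaja–Zannier [CZ] and Demeio [Dem]. We use two published results.

**Ramified covers of abelian varieties** [CDJLZ, Thm. 1.3]. Let $A$ be an abelian variety over $K$, and let $\Omega\subset A(K)$ be a Zariski dense subgroup. Let $Y_i\to A$ be finitely many finite surjective morphisms, none étale, with each $Y_i$ normal and irreducible. Then the points of $\Omega$ that lift to no $Y_i(K)$ are Zariski dense.

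**Nori's lemma** [No, Lemma 1.5]. Let $V\to W$ be a morphism of smooth connected complex varieties with connected general fibre. Suppose that, outside a subset of codimension at least two in $W$, every fibre contains a point at which the morphism is smooth. Then $\pi_1(V_w)\to\pi_1(V)\to\pi_1(W)$ is exact for $w$ in a dense Zariski open set.

Put $\varepsilon=\gcd(n,2n-2)\in\{1,2\}$. The index of $S$ divides $n$ and $(kH)^2=2n-2$, so it divides $\varepsilon$. By (2) and part (a), for large $k$ there is a prime $p\nmid2n-2$ such that $a=\varepsilon p$ satisfies:

- $k\ge3a+3$;
- $S^{[a]}(K)$ is Zariski dense.

Let $Z\subsetneq J$ be closed, and let $Y_i\to J$ be finitely many covers of degree at least $2$. We must find a point of $J(K)\setminus Z$ that lifts to no $Y_i(K)$. After enlarging $Z$, we may assume that each $Y_i$ is normal, geometrically integral and finite over $J$.

**Step 1: two kinds of covers.** The geometric generic fibre of $Y_i\to B^\circ$ is normal, and its components are Galois conjugate. So either all of them are étale over the fibre of $J$, or none is.

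By spreading out, we find a hypersurface $\Delta\subset B$ with $B_1=B\setminus\Delta\subset B^\circ$, such that no fibre over $B_1$ lies in $Z$ and each $Y_i$ is of one of two kinds:

- **(E)** $Y_i$ is étale over $J_1=J|_{B_1}$.
- **(R)** For every $b\in B_1$, the geometric fibre of $Y_i$ is normal, and each of its components is a finite surjective non-étale cover of the geometric fibre of $J$.

**Step 2: a family of sections.** Both $a/\varepsilon$ and $n/\varepsilon$ are units modulo $(2n-2)/\varepsilon$. So we can choose integers $m,j$ with
$$ma+j(2n-2)=n$$
and with $m$ coprime to $(\deg Y_i)!$ for every $i$. Working over $\mathbb C$, define
$$I=\{(x_1,\dots,x_a,C): C\in B_1,\ x_1,\dots,x_a\in C\text{ distinct}\}$$
and
$$\mu:I\to J_1,\qquad (x,C)\mapsto\mathcal O_C\big(m(x_1+\dots+x_a)\big)\otimes\omega_C^{j}.$$

We claim that $\mu^*Y_i$ is connected for every cover of kind (E). Both $I$ and $J_1$ are topological fibre bundles over $B_1$ with connected fibres. On a fibre, the image of $\mu_*$ in $\pi_1(\mathrm{Pic}^nC)=H_1(C,\mathbb Z)$ is $mH_1(C,\mathbb Z)$. By the choice of $m$, this subgroup has the same image as $H_1(C,\mathbb Z)$ in the monodromy group of $Y_i$. Also $\pi_1(I)$ surjects onto $\pi_1(B_1)$. Hence $\pi_1(I)$ surjects onto that monodromy group, which proves the claim.

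**Step 3: fixing the points.** The variety $I$ is open in a projective bundle over the complement of the diagonals in $S^a$. So $I\to S^a$ is smooth, and its nonempty fibres $P_x\setminus\Delta$ are connected. We show that its image has complement of codimension at least two.

For $0\le s\le a$, let $T_s$ be the set of $s$-tuples $x$ of distinct points with $P_x\subset\Delta$. Then $T_0=\emptyset$. If $x'\notin T_{s-1}$, then $\Delta\cap P_{x'}$ contains only finitely many hyperplanes of $P_{x'}$. Distinct additional points $y$ give distinct hyperplanes $P_{(x',y)}$, since any $a+1$ points impose independent conditions. So only finitely many $y$ satisfy $(x',y)\in T_s$. By induction, $T_s$ has codimension at least two. The diagonals also have codimension two.

Since $S^a$ is simply connected, Nori's lemma shows that $\pi_1(P_x\setminus\Delta)\to\pi_1(I)$ is surjective for general $x$.

Choose a reduced $D\in S^{[a]}(K)$ whose geometric points form such a tuple. Then
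$$s_D:P_D\setminus\Delta\to J_1,\qquad C\mapsto\mathcal O_C(mD)\otimes\omega_C^j$$
is defined over $K$. By Step 2, $s_D^*Y_i$ is geometrically irreducible for every cover of kind (E).

**Step 4: choosing the point.** By Hilbert's irreducibility theorem and Lemma 2.1, there is a curve $C\in(P_D\setminus\Delta)(K)$ such that:

- $s_D(C)$ lifts to no $K$-point of a cover of kind (E);
- $\mathbb Z\xi_C$ is Zariski dense in $A=\mathrm{Jac}(C)$.

Identify $\mathrm{Pic}^nC$ with $A$ by taking $s_D(C)$ as origin.

Choose $M\ge1$ such that all covers of kind (E), restricted to $A$, become geometrically trivial after pullback by $[M]:A\to A$. Each pullback then has the form $A\times_KT$ with $T$ finite étale over $K$. Here $T$ is the fibre over the origin, so $T(K)=\emptyset$. Thus no point of $\Omega=M\mathbb Z\xi_C$ lifts to a cover of kind (E).

Finally, apply the theorem of [CDJLZ] to $\Omega$ and the components over $A$ of the covers of kind (R). It gives a Zariski dense subset of $\Omega$ that lifts to none of them. Some point of this subset lies outside $Z$. ∎

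## 5. Self-maps of hyperkähler varieties

Let $X$ be a projective irreducible hyperkähler variety over $\bar{\mathbb Q}$ or $\mathbb C$, with Beauville–Bogomolov form $q$. Let $g:X\dashrightarrow X$ be dominant.

The domain of definition $U_g$ has complement of codimension at least two. The pullback of the volume form extends to a nonzero multiple of that form. Hence $g$ is étale on $U_g$. We define $g^*$ on divisors by pulling back to $U_g$ and taking closures.

**Lemma 5.1.** *Suppose $\mathrm{NS}(X)$ is anisotropic and $g$ has infinite order. Then $g$ preserves no nonconstant rational function. Moreover, at most $\operatorname{rank}\mathrm{NS}(X)$ prime divisors $D$ satisfy $g^*D=D$.*

*Proof.* If either assertion fails, there are nonzero effective divisors $P\sim P'$ without common components such that $g^*P=P$. In the first case take the poles and zeros of the function. In the second take a linear relation in $\mathrm{Pic}(X)$.

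We have $q(P)=q(P,P')\ge0$, so $q(P)>0$ by anisotropy. Hence $P$ is big (see [Bo, §4] for these facts).

For suitable $m$, the finite-dimensional space $H^0(X,mP)$ generates the function field of $X$. The map $g^*$ acts on this space injectively, hence bijectively. So $g$ is birationally conjugate to a linear automorphism of a projective model of $X$. The group of linear automorphisms of that model is finite, because $X$ is not uniruled. Thus $g$ has finite order, a contradiction. ∎

We use the following theorem of Amerik [Am2], which builds on [BGT]; see also [Po].

**$p$-adic interpolation.** Let $f$ be a dominant rational self-map of a smooth variety $X$ over $\bar{\mathbb Q}$. Then there exist an embedding $\bar{\mathbb Q}\subset\mathbb C_p$, an iterate $g$ of $f$, an affine open set $U\subset U_g$, and a nonempty $p$-adically open $g$-stable set $\mathcal U\subset U(\mathbb C_p)$ with the following property. For each $y\in\mathcal U$, the map $i\mapsto g^i(y)$ extends continuously to a map $\mathbb Z_p\to\mathcal U$, written $t\mapsto g^t(y)$. For every regular function $\phi$ on $U$, the function $\phi(g^t(y))$ is a power series in $t$ converging on $\mathbb Z_p$.

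**Lemma 5.2.** *In this setting, let $Y\subset X$ be an irreducible subvariety meeting $\mathcal U$. Let $Z$ be the Zariski closure of $\bigcup_{i\ge0}g^i(Y)$. Then $Z$ is irreducible, and $g$ restricts to a dominant self-map of $Z$. Moreover, $g^t(y)\in Z$ for all $y\in Y\cap\mathcal U$ and $t\in\mathbb Z_p$.*

*Proof.* The set $Y\cap\mathcal U$ is Zariski dense in $Y$. Suppose a regular function $\phi$ on $U$ vanishes on $g^i(Y)$ for infinitely many $i$. By Strassmann's theorem, $\phi(g^t(y))$ vanishes identically for each $y\in Y\cap\mathcal U$. This proves the last assertion. It also shows that the union of the $g^i(Y)$ over any infinite set of indices is dense in $Z$, which gives the other two. ∎

Iterating abelian surfaces is the method of [AV] and [Am1]. The difficulty is to exclude orbit closures that are surfaces or divisors. For divisors we apply Hilbert irreducibility to preimages, an idea used by Pasten in work on the dense orbit conjecture.

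**Proposition 5.3.** *Let $X$ be a projective irreducible hyperkähler fourfold over $\bar{\mathbb Q}$ with anisotropic $\mathrm{NS}(X)$. Suppose that:*

1. *$X$ has a dominant rational self-map $f$ of infinite order;*
2. *there is a dominant rational map $e:\mathcal A\dashrightarrow X$, where $\mathcal A\to T$ is a smooth projective family over an irreducible surface whose geometric fibres are abelian surfaces.*

*Then $X$ is potentially dense.*

*Proof.* Take $g$ and $\mathcal U$ from the interpolation theorem. Put $\delta=\deg g$ and $\nu=\deg e$. Choose $j\ge1$ with
$$(\delta-1)^j<\delta^j/\nu,\tag{3}$$
and put $h=g^j$.

Let $\mathcal A^\circ\subset\mathcal A$ be a dense open set on which $e$ is an étale morphism. Shrink $T$ so that $\mathcal A^\circ\to T$ is surjective. For $b\in T$, let $Y_b$ be the closure of $e(\mathcal A^\circ_b)$. It is an irreducible surface.

Let $W_1,\dots,W_s$ be the components of
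$$W=\{(u,x)\in\mathcal A^\circ\times U_h: e(u)=h(x)\}.$$
Both projections are étale. Each $W_i$ dominates $U_h$, so it has degree at least $\delta^j$ over the target $X$. Hence it has degree at least $\delta^j/\nu$ over $\mathcal A$.

**Choice of $b$.** The constructible set of $b$ with $g(Y_b)\subset Y_b$ is not dense in $T$. Otherwise the orbit of a very general complex point would lie in a surface. By [AC, Thm. 4.1], an iterate of $g$ would then preserve a nonconstant rational function, contrary to Lemma 5.1.

Using Lemma 5.1 again, we shrink $T$ so that for every $b\in T$:

- $Y_b$ is not $g$-invariant;
- $Y_b$ lies in no prime divisor $D$ with $g^*D=D$;
- each $W_{i,b}$ has degree at least $\delta^j/\nu$ over $\mathcal A_b$.

We may also assume that $T$ is finite étale over an open set $V\subset\mathbb A^2$.

The set of $b\in T(\mathbb C_p)$ for which $e(\mathcal A_b^\circ)$ meets $\mathcal U$ is nonempty and open. So it contains an algebraic point $b_0$. Let $K_0$ be a number field over which $b_0$ and all the varieties and maps above are defined.

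By Hilbert's irreducibility theorem, the fibres of all the maps $W_i\to V$ are irreducible over $K_0$ outside a thin subset of $V(K_0)$. The complement of a thin set is $p$-adically dense in $V(K_0)$. So we can choose an algebraic point $b$ near $b_0$ such that $e(\mathcal A^\circ_b)$ meets $\mathcal U$ and each $W_{i,b}$ is irreducible over $K_0(b)$.

**The orbit of $Y=Y_b$ is dense.** Let $Z$ be its orbit closure, as in Lemma 5.2. It is irreducible and defined over $K_0(b)$. Since $Y$ is not invariant, $\dim Z\ge3$. Suppose that $\dim Z=3$.

First, $Z$ is smooth at a general point $y\in Y$. Indeed, some $g^i(Y)$ is not contained in $\mathrm{Sing}\,Z$, and $g^i$ is étale at $y$. So near $y$, the preimage $(g^i)^{-1}(Z)$ is a smooth divisor containing $Z$.

Next, consider the points $(u,g^{-j}(e(u)))$ with $u\in\mathcal A_b^\circ$ and $e(u)\in\mathcal U$. Here $g^{-j}$ denotes the interpolation at $t=-j$. These points lie in $W_b$, and their second coordinates lie in $Z$ by Lemma 5.2. Their first coordinates are Zariski dense in $\mathcal A_b$. So some geometric component of $W_b$ maps into $Z$.

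By Galois conjugation over $K_0(b)$, a whole $W_{i,b}$ maps into $Z$. Hence a general $y\in Y$ has at least $\delta^j/\nu$ preimages under $h$ in $Z\cap U_h$.

Let $\delta_Z=\deg(g|_Z)$. The morphism $Z\cap U_h\to Z$ is quasi-finite of degree $\delta_Z^j$. By Zariski's main theorem, the smooth point $y$ has at most $\delta_Z^j$ preimages. So $\delta_Z^j\ge\delta^j/\nu$, and (3) gives $\delta_Z\ge\delta$.

A point of $X$ has at most $\delta$ preimages in $U_g$. So all preimages of a general point of $Z$ lie in $Z$. Since $g$ is étale on $U_g$, this means $g^*Z=Z$, contrary to the choice of $b$. Therefore $Z=X$.

The abelian surface $\mathcal A_b$ has dense rational points over some finite extension $L$ of $K_0(b)$ [HT, Prop. 3.1]. Then every $g^i(Y)$ has dense $L$-points, and hence so does $X$. ∎

## 6. Proofs of Theorems 2 and 3

We work over $\bar{\mathbb Q}$. By the Bogomolov–Mumford theorem [HT, Thm. 4.1], $S$ is dominated by a one-parameter family $\mathcal E$ of genus one curves. So $\mathcal E\times\mathcal E\dashrightarrow S^{[2]}$ satisfies hypothesis 2 of Proposition 5.3.

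Write $H^2(S^{[n]},\mathbb Z)=H^2(S,\mathbb Z)\oplus\mathbb Z\delta_n$, with $q(\delta_n)=2-2n$.

**Lemma 6.1.** *If $N\oplus\langle2-2n\rangle$ is isotropic, then $S^{[n]}$ is potentially dense.*

*Proof.* By [BM, Thm. 1.5], $S^{[n]}$ is birational to a Lagrangian fibration, so [Go] applies.

One can also argue from [HT, Thm. 5.1], which requires a general product of $n$ curves of $\mathcal E$ to be a multisection. By [BT] we may assume that $S$ is not elliptic. Then the curves of $\mathcal E$ do not form a pencil, so they have two distinct tangent directions at a general point of $S$. At a general point of $S^{[n]}$, these directions give $2^n$ coordinate Lagrangian subspaces. Every Lagrangian subspace is transverse to one of them. Applying this to the tangent space of the fibre gives the multisection. ∎

**Lemma 6.2.** *If $S^{[n-1]}$ is potentially dense and $S^{[n]}$ has a birational self-map $f$ of infinite order, then $S^{[n]}$ is potentially dense.*

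*Proof.* By Lemma 6.1, we may assume that $\mathrm{NS}(S^{[n]})$ is anisotropic. For each curve $E\subset S$ of the family $\mathcal E$, the image of $E\times S^{[n-1]}$ is a potentially dense prime divisor. There are infinitely many such divisors.

By Lemma 5.1, applied to iterates of $f$, they are not all periodic. The iterates of a nonperiodic one have Zariski dense union. They all have dense rational points over one number field. ∎

**Lemma 6.3.** *If $x\in N$ has square $2(m^2+m+1)$, then $X=S^{[2]}$ has a rational self-map of degree $16$.*

*Proof.* It suffices to construct the map over $\mathbb C$ and then specialize it to $\bar{\mathbb Q}$.

The class $\lambda=2x+(2m+1)\delta_2$ has square $6$ and divisibility $2$. Let $\Delta$ be a small connected Kuranishi space of the pair $(X,\lambda)$. It is smooth of dimension $20$.

A general polarized fourfold of this deformation type, square and divisibility is the variety of lines on a cubic fourfold ([BD]; see [Deb, §3]). So for $t$ in a nonempty open subset of $\Delta$, the fibre $X_t$ carries Voisin's rational self-map. This map multiplies the symplectic form $\sigma_t$ by $-2$ [Vo].

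Let $\gamma\in H^8(X\times X,\mathbb Z)$ be a class of degree one over the first factor. Let $\Delta_\gamma$ be the set of $t$ such that $\gamma$ is the class of an effective cycle on $X_t\times X_t$ and $\gamma^*\sigma_t=-2\sigma_t$.

The set $\Delta_\gamma$ is closed analytic. Indeed, cycles of class $\gamma$ have locally bounded volume with respect to a continuous family of Kähler forms, so their relative cycle space is proper over $\Delta$ [Fu]. The second condition is also analytic in $t$.

The graphs of Voisin's maps show that the countably many $\Delta_\gamma$ cover a nonempty open set. So one of them equals $\Delta$.

We obtain an effective cycle of class $\gamma$ on $X\times X$. Exactly one component dominates the first factor, and it is the graph of a rational map $f$. The other components act as zero on $H^{2,0}$, because they send a holomorphic form to one supported on a proper closed subset. Hence $f^*\sigma=-2\sigma$. Thus $f$ is dominant, and integrating $(\sigma\bar\sigma)^2$ gives $\deg f=16$. ∎

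**Proof of Theorem 3.** If $N\oplus\langle-2\rangle$ is isotropic, use Lemma 6.1. Otherwise use Lemma 6.3 and Proposition 5.3. ∎

A hyperbolic lattice $M$ is *reflective* if reflections generate a subgroup of finite index in $O(M)$. It is *2-reflective* if the reflections in vectors of square $-2$ already do so.

**Lemma 6.4.** *If $N\oplus\langle2-2n\rangle$ is not reflective, then $S^{[n]}$ has a birational self-map of infinite order. If $N\oplus\langle-2\rangle$ is not 2-reflective, then both $S^{[2]}$ and $S^{[5]}$ have such maps.*

*Proof.* We use the following results of Markman for $X=S^{[n]}$ [Ma, Thm. 6.18, Lemma 6.23 and §9].

- The image of $\mathrm{Bir}(X)$ and a reflection group $W_X$ that it normalizes together generate a subgroup of finite index in $O(\mathrm{NS}(X))$.
- The group $W_X$ is generated by reflections in primitive classes $v$. Each such $v$ satisfies either $q(v)=-2$, or $q(v)=2-2n$ and $q(v,H^2(X,\mathbb Z))\subset(n-1)\mathbb Z$.

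If $W_X$ has infinite index, then the image of $\mathrm{Bir}(X)$ is an infinite group of integer matrices. It therefore has an element of infinite order. The group $\mathrm{Bir}(X_{\mathbb C})$ is countable, so its elements are defined over $\bar{\mathbb Q}$. This proves the first assertion and the assertion for $S^{[2]}$.

For $S^{[5]}$, embed $N\oplus\mathbb Z\delta_5$ in $M=N\oplus\mathbb Z\delta_2$ by $\delta_5\mapsto2\delta_2$. The two orthogonal groups are commensurable.

A class $v$ of the second type has the form $4y+c\delta_5$ with $y\in N$, since $H^2(S,\mathbb Z)$ is unimodular. Then $v/2=2y+c\delta_2$ is a vector of $M$ of square $-2$. So $W_{S^{[5]}}$ lies in the group generated by the $(-2)$-reflections of $M$, and has infinite index. ∎

**Lemma 6.5.** *Suppose that $\rho\ge2$, and that $N$ and $M=N\oplus\langle-2\rangle$ are both anisotropic and 2-reflective. Then $N$ represents $4$ and $6$.*

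*Proof.* By Meyer's theorem, $\operatorname{rank}M\le4$, so $\rho\le3$.

Nikulin [Ni1] classified the even hyperbolic 2-reflective lattices of rank three; see also [Ro]. Exactly six are anisotropic. Their determinants are
$$12,\ 20,\ 24,\ 36,\ 44,\ 108.$$
The one of determinant $36$ is $\langle12\rangle\oplus A_2(-1)$.

Suppose $\rho=2$. Then $2|\det N|$ is on this list. Since $|\det N|\equiv0$ or $1\pmod4$, we get $|\det N|=12$. The group $O(N)$ is infinite and $N$ is 2-reflective, so $N$ contains a vector of square $-2$. It follows that $N\cong\langle6\rangle\oplus\langle-2\rangle$, which represents $4$ and $6$.

Suppose $\rho=3$. Then $N$ is on the list, so
$$\det M\in\{-24,-40,-48,-72,-88,-216\}.$$
By Hasse–Minkowski, $M$ is anisotropic over some $\mathbb Q_p$. For a form of rank four, this forces $\det M$ to be a square in $\mathbb Q_p$ and $p$ to divide $2\det M$. The only possibility is $\det M=-72$ and $p=3$. So $N=\langle12\rangle\oplus A_2(-1)$, which represents $12-8=4$ and $12-6=6$. ∎

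**Proof of Theorem 2.** By [BT] and (1), we may assume that $S$ is not elliptic and has finite automorphism group. Then $N$ is anisotropic, and it is 2-reflective by the Torelli theorem. In particular it contains a vector of square $-2$. Put $M=N\oplus\langle-2\rangle$. There are three cases.

1. *$M$ is isotropic.* Then so is $N\oplus\langle-8\rangle$. By Lemma 6.1, $S^{[2]}$ and $S^{[5]}$ are potentially dense.
2. *$M$ is anisotropic and not 2-reflective.* By Lemma 6.4 and Proposition 5.3, $S^{[2]}$ is potentially dense. So is $S^{[4]}$, by (1). So is $S^{[5]}$, by Lemmas 6.4 and 6.2.
3. *$M$ is anisotropic and 2-reflective.* By Lemma 6.5, $N$ represents $6$ and $4$. Then $S^{[2]}$ is potentially dense by Theorem 3, and $S^{[3]}$ is potentially dense by Lemma 6.1. By (1), so is $S^{[5]}$.

In every case, one finite extension $L$ works for both $n=2$ and $n=5$. By (1), it works for all $n\ge4$.

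It remains to treat $n=3$. By Lemmas 6.1, 6.2 and 6.4, $S^{[3]}$ is potentially dense unless $N\oplus\langle-4\rangle$ is anisotropic and reflective. In that case this lattice has rank $3$ or $4$.

In each rank at least three there are only finitely many reflective hyperbolic lattices up to scaling [Ni2]. The vector of square $-2$ bounds the scaling. Hence $|\det N|$ is bounded, which leaves finitely many lattices $N$. ∎

## References

[AC] E. Amerik, F. Campana, *Fibrations méromorphes sur certaines variétés à fibré canonique trivial*, Pure Appl. Math. Q. 4 (2008).

[AL] E. Amerik, M. Lozhkin, *An example of potential density on Hilb³ of a K3 surface*, arXiv:2412.05080.

[Am1] E. Amerik, *On an automorphism of Hilb^[2] of certain K3 surfaces*, Proc. Edinb. Math. Soc. 54 (2011).

[Am2] E. Amerik, *Existence of non-preperiodic algebraic points for a rational self-map of infinite order*, Math. Res. Lett. 18 (2011).

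[AV] E. Amerik, C. Voisin, *Potential density of rational points on the variety of lines of a cubic fourfold*, Duke Math. J. 145 (2008).

[BD] A. Beauville, R. Donagi, *La variété des droites d'une hypersurface cubique de dimension 4*, C. R. Acad. Sci. Paris 301 (1985).

[BGT] J. Bell, D. Ghioca, T. Tucker, *The dynamical Mordell–Lang problem for étale maps*, Amer. J. Math. 132 (2010).

[BM] A. Bayer, E. Macrì, *MMP for moduli of sheaves on K3s via wall-crossing*, Invent. Math. 198 (2014).

[Bo] S. Boucksom, *Divisorial Zariski decompositions on compact complex manifolds*, Ann. Sci. ÉNS 37 (2004).

[BT] F. Bogomolov, Yu. Tschinkel, *Density of rational points on elliptic K3 surfaces*, Asian J. Math. 4 (2000).

[CDJLZ] P. Corvaja, J. Demeio, A. Javanpeykar, D. Lombardo, U. Zannier, *On the distribution of rational points on ramified covers of abelian varieties*, Compos. Math. 158 (2022).

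[CZ] P. Corvaja, U. Zannier, *On the Hilbert property and the fundamental group of algebraic varieties*, Math. Z. 286 (2017).

[De] P. Deligne, *La conjecture de Weil I*, Publ. Math. IHÉS 43 (1974).

[Deb] O. Debarre, *Hyper-Kähler manifolds*, Milan J. Math. 90 (2022).

[Dem] J. Demeio, *Elliptic fibrations and the Hilbert property*, arXiv:1808.09808.

[Fu] A. Fujiki, *Closedness of the Douady spaces of compact Kähler spaces*, Publ. RIMS 14 (1978).

[Go] T. Gong, *On potential density of rational points on hyperkahler varieties*, arXiv:2611.00311.

[HT] B. Hassett, Yu. Tschinkel, *Abelian fibrations and rational points on symmetric products*, Internat. J. Math. 11 (2000).

[Ma] E. Markman, *A survey of Torelli and monodromy results for holomorphic-symplectic varieties*, in Complex and Differential Geometry, Springer, 2011.

[Ni1] V. Nikulin, *K3 surfaces with a finite group of automorphisms and a Picard group of rank three*, Trudy Mat. Inst. Steklov. 165 (1984).

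[Ni2] V. Nikulin, *On arithmetic groups generated by reflections in Lobachevsky spaces*, Izv. Akad. Nauk SSSR 44 (1980), and *On the classification of arithmetic groups generated by reflections in Lobachevsky spaces*, ibid. 45 (1981).

[No] M. Nori, *Zariski's conjecture and related problems*, Ann. Sci. ÉNS 16 (1983).

[Po] B. Poonen, *p-adic interpolation of iterates*, Bull. Lond. Math. Soc. 46 (2014).

[Ro] X. Roulleau, *On the geometry of K3 surfaces with finite automorphism group and no elliptic fibrations*, Internat. J. Math. 33 (2022).

[Se] J.-P. Serre, *Lectures on the Mordell–Weil Theorem*, Vieweg, 1989.

[Vo] C. Voisin, *Intrinsic pseudo-volume forms and K-correspondences*, in The Fano Conference, Turin, 2004.
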